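\documentclass[twocolumn,aps,pra]{revtex4-1}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Sharp limit on the number of guided photons in an arbitrary volume of a waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many guided photons can be placed in a given volume of a dielectric slab waveguide when the index profile, the number of modes, the polarization, and the quantum state are all arbitrary. For a region of total thickness $w$, the limit is set by the confinement factor $(Kw+\sin Kw)/\pi$ for $Kw\leq\pi$, where $K$ is the vacuum wave number times the numerical aperture NA. No smaller function of $Kw$ is valid. For a silica core with a 1\% index difference, an explicit profile comes within 0.6\% of the limit at every thickness. The proof extends Chiti's comparison theorem from a single eigenfunction to arbitrary superpositions, with no loss in the constant. We also bound the photon counting distribution and the energy flow. In addition, we show that the spontaneous emission rate into all guided TE modes of any planar waveguide is at most $\frac{3}{2}\mathrm{NA}$ times the rate in vacuum, and that this constant is optimal. The slab results require no weak-guidance approximation. Within that approximation, we obtain the sharp limit for fibers of arbitrary cross-section.
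\end{abstract}

\maketitle

\section{Introduction}

Optical waveguides carry the weak signals used in quantum communication, and they also bring these signals into contact with emitters and detectors. Such a device usually fills only a small part of the waveguide. Its performance therefore depends on the number of photons in that part.

The modes of step-index (SI) and graded-index (GI) waveguides are well known in classical optics \cite{Snyder}. So is the quantization of the field in a lossless inhomogeneous dielectric \cite{Glauber91}, which has been carried out for slabs \cite{Khosravi92} and general multilayers \cite{Creatore08}. An operator for the number of photons in a volume was introduced by Mandel \cite{Mandel66}; see \cite{Gulla26} for a recent review of photon localization. Kitagawa \cite{Kitagawa15} divided a slab waveguide into thin layers to evaluate the number of photons in an arbitrary volume. That study gives the mean number in each layer for a coherent state of one TE mode of a symmetric SI slab, and follows the trajectory of a coherent state in a parabolic GI slab.

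These theories describe a given state in a given waveguide. They leave open how large the number can be made by choosing both. Limits of this kind are an active subject in photonics \cite{Miller26}, with examples such as light trapping \cite{Yu10} and the mode volume of a cavity. We are not aware, however, of a sharp limit that covers every index profile and every superposition of guided modes.

The closest mathematical result is due to Chiti \cite{Chiti82}. It states that a normalized Dirichlet eigenfunction is no more concentrated than the ground state of the ball with the same eigenvalue; see \cite{Amato26} for a recent quantitative form. Its proof uses the eigenvalue equation, which a superposition does not satisfy, and applying it to $M$ modes one at a time loses a factor $M$. Heat kernel estimates \cite{Davies} do apply to superpositions, but they do not give the optimal constant. The concentration problem of Slepian and Pollak \cite{Slepian61} concerns band-limited functions, which correspond to a homogeneous medium.

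In this study, we prove that Chiti's bound on the intensity holds unchanged for arbitrary superpositions of modes. From this inequality we obtain a sharp limit on the number of photons in an arbitrary volume, valid for any slab profile, both polarizations, and any state of the forward guided field. It includes the configurations of \cite{Kitagawa15}, and shows that neither multimode interference nor entanglement can overcome the limit. The quantization and the mode expansions that we use are standard. The new results are the inequality, Eq.~(\ref{main}), and the limits derived from it.

The paper proceeds as follows. Section \ref{field} introduces the quantized field and the number operator. In Sec.~\ref{limit}, we state the inequality and derive the limits on photon number, energy flow, and spontaneous emission. In Sec.~\ref{examples}, we compare particular waveguides with the limit and show that it is sharp. Section \ref{summary} summarizes the results and their scope. The proof of the inequality and the longer calculations are given in the appendices.

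\section{Quantized optical field in a slab waveguide}
\label{field}

\subsection{Guided modes}

We consider a lossless, nondispersive, nonmagnetic dielectric. Its refractive index $n(x)$ is piecewise continuous, bounded, bounded away from zero, and constant on each side of a finite interval. No symmetry or monotonicity is assumed. Let $n_1=\sup n(x)$, and let $n_2<n_1$ be the larger of the two cladding indices. With $k_0=\omega/c$, we define
\begin{equation}
\mathrm{NA}=\sqrt{n_1^2-n_2^2},\qquad K=k_0\,\mathrm{NA}.
\end{equation}
As in \cite{Kitagawa15}, the field travels in the positive $z$-direction and is independent of $y$, along which we take a unit length.

A mode has the form $\psi_m(x)\exp[i(\beta_m z-\omega t)]$, where $\psi_m$ is proportional to $E_y$ for TE and to $H_y$ for TM polarization. Maxwell's equations reduce to \cite{Snyder}
\begin{equation}
-\frac{1}{p}\left(p\psi_m'\right)'+U\psi_m=\kappa_m^2\psi_m ,
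\label{mode}
\end{equation}
where
\begin{subequations}
\begin{align}
p&=\begin{cases}1&(\text{TE}),\\ n_1^2/n^2&(\text{TM}),\end{cases}\\
U&=k_0^2(n_1^2-n^2)\geq0,\\
\kappa_m^2&=n_1^2k_0^2-\beta_m^2 .
\end{align}
\end{subequations}
At each frequency there are finitely many guided modes, and they satisfy
\begin{equation}
n_2k_0<\beta_m<n_1k_0,\qquad 0<\kappa_m<K.
\label{range}
\end{equation}
They are continuous, and we take them real with $\int p\psi_m\psi_l\,dx=\delta_{ml}$. First-order perturbation theory in $\omega$, applied to Eq.~(\ref{mode}), gives
\begin{equation}
\beta_m\frac{d\beta_m}{d\omega}=\frac{\omega}{c^2}I_m,\qquad
I_m=\int n^2p\,\psi_m^2\,dx .
\label{group}
\end{equation}

It is convenient to introduce a coordinate $\xi$ by $d\xi=p\,dx$. The modes are then orthonormal in $L^2(d\xi)$, and
\begin{equation}
-\partial_\xi\left(p^2\partial_\xi\psi_m\right)+U\psi_m=\kappa_m^2\psi_m,\qquad p^2\geq1 .
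\label{mode_xi}
\end{equation}

\subsection{Number of photons in a volume}

Following \cite{Glauber91}, we expand $nE_y$ (TE) and $H_y$ (TM) in normal modes that are orthonormal in the $xz$-plane. The guided normal modes are
\begin{equation}
\phi_{m\beta}(x,z)=\frac{n\sqrt{p}\,\psi_m(x)}{\sqrt{2\pi I_m}}\exp(i\beta z).
\label{normal}
\end{equation}
Together with the radiation modes they form a complete set. Let $\hat\phi$ be the sum of all the normal modes, each multiplied by its annihilation operator and by $\exp(-i\omega t)$. By completeness, $[\hat\phi(\bm r,t),\hat\phi^\dagger(\bm r',t)]=\delta(\bm r-\bm r')$.

We label the forward guided modes by frequency \cite{Blow90}, so that $[\hat a_m(\omega),\hat a_l^\dagger(\omega')]=\delta_{ml}\delta(\omega-\omega')$. The change of variable contributes a factor $(d\beta_m/d\omega)^{1/2}$. By Eq.~(\ref{group}), the forward guided part of $\hat\phi$ is
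\begin{equation}
n\sqrt p\int d\omega\sum_m\sqrt{\frac{\omega}{2\pi c^2\beta_m}}\,
\psi_m\hat a_m(\omega)e^{i(\beta_mz-\omega t)} .
\label{amplitude}
\end{equation}
The state of these modes is arbitrary, and all the other modes are in the vacuum state.

Let $V$ be a measurable region of the $xz$-plane with finite area $|V|$. We denote its section at $z$ by $V_z$, and the total thickness of this section by $w(z)$. A section may consist of any number of layers. The number of photons in $V$ is \cite{Mandel66}
\begin{equation}
\hat N_V(t)=\int_V\hat\phi^\dagger\hat\phi\,dx\,dz .
\label{N_V}
\end{equation}
A sum over the two polarizations is understood here and below. The operator has integer eigenvalues, is additive over disjoint regions, and becomes the total number $\hat N$ when $V$ fills the plane. Like Mandel's operator in vacuum, it is not a strictly local observable. For monochromatic light, however, $\hbar\omega\langle\hat N_V\rangle$ is exactly twice the normally ordered, cycle-averaged electric (TE) or magnetic (TM) energy in $V$.

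Integrating over time and using Eq.~(\ref{amplitude}), we find
\begin{equation}
\int\langle\hat N_V\rangle dt=\int d\omega\sum_{m,l}T_{ml}(\omega)
\langle\hat a_m^\dagger(\omega)\hat a_l(\omega)\rangle ,
\label{dwell}
\end{equation}
where
\begin{equation}
T_{ml}=\frac{\omega}{c^2\sqrt{\beta_m\beta_l}}\int_V n^2p\,\psi_m\psi_l\,
e^{i(\beta_l-\beta_m)z}dx\,dz .
\label{T}
\end{equation}
The matrix $T$ represents the time that a photon spends in $V$. It has no elements between TE and TM modes.

For a stationary beam we have $\langle\hat a_m^\dagger(\omega)\hat a_l(\omega')\rangle=2\pi S_{lm}(\omega)\delta(\omega-\omega')$ with a matrix $S\geq0$, whose trace is the photon flux per unit frequency. In this case,
\begin{equation}
\langle\hat N_V\rangle=\int d\omega\,\mathrm{Tr}\,[T(\omega)S(\omega)] .
\label{stationary}
\end{equation}

\section{Limit on the confinement of guided photons}
\label{limit}

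\subsection{Concentration of a superposition of modes}

We state the basic inequality in $D$ transverse dimensions, so that it covers both slabs and fibers. Let
\begin{equation}
\mathcal L=-\nabla\cdot q\nabla+U,\qquad q\geq1,\quad U\geq0,
\label{L}
\end{equation}
where $q$ and $U$ are bounded measurable functions on $\mathbb R^D$. Let $\mathcal G$ be the span of any finite number of real, square-integrable eigenfunctions of $\mathcal L$ with eigenvalues at most $K^2$.

For comparison, we take the ball centered at the origin whose lowest Dirichlet eigenvalue of $-\nabla^2$ equals $K^2$. Let $g$ be its positive normalized ground state, extended by zero. We define $\Gamma_K(w)$ as the integral of $g^2$ over the centered ball of volume $w$.

Then, for every $f\in\mathcal G$ and every measurable function $\theta$ with $0\leq\theta\leq1$ and $\int\theta\leq w$, we have
\begin{equation}
\int\theta|f|^2\leq\Gamma_K(w)\int|f|^2 .
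\label{main}
\end{equation}
The proof is given in Appendix \ref{proof}. The factor $\Gamma_K$ depends neither on $q$ and $U$ nor on the number of modes.

For $D=1$, the ground state is $g=\sqrt{2K/\pi}\cos K\xi$ on $|\xi|\leq\pi/(2K)$, and
\begin{equation}
\Gamma_K(w)=\begin{cases}\dfrac{Kw+\sin Kw}{\pi}&(Kw\leq\pi),\\[2mm] 1&(Kw\geq\pi).\end{cases}
\label{Gamma}
\end{equation}
This function is concave and nondecreasing. By Eqs.~(\ref{range}) and (\ref{mode_xi}), the inequality applies to the guided modes of either polarization. If only some modes are excited, $K$ may be replaced by the largest of their $\kappa_m$.

A pointwise bound follows. For a position $x_0$ and $0<\kappa\leq K$, we define
\begin{equation}
\rho(\kappa)=\sum_{\kappa_m\leq\kappa}\psi_m(x_0)^2 .
\end{equation}
The function $f=\sum_{\kappa_m\leq\kappa}\psi_m(x_0)\psi_m$ satisfies $f(x_0)=\int f^2d\xi=\rho(\kappa)$. We apply Eq.~(\ref{main}) with $\kappa$ in place of $K$, and take for $\theta$ the indicator function of an interval shrinking to $\xi(x_0)$. Since $\Gamma_\kappa(w)\leq2\kappa w/\pi$, we obtain
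\begin{equation}
\rho(\kappa)\leq\frac{2\kappa}{\pi}.
\label{pointwise}
\end{equation}

Let us compare the constant $2/\pi\simeq0.637$ with what the standard methods give for TE modes. The gradient bound $\|f'\|\leq\kappa\|f\|$ gives the constant $1$, and the function $\exp(-\kappa|x|)$ shows that it can give no less. The heat kernel bound \cite{Davies}, $\rho(\kappa)\leq\exp(s\kappa^2)/\sqrt{4\pi s}$ for all $s>0$, gives $\sqrt{e/(2\pi)}\simeq0.658$. We show in Sec.~\ref{trench} that $2/\pi$ is optimal, as is the whole curve (\ref{Gamma}). For functions band-limited to $[-\kappa,\kappa]$, the largest normalized peak intensity is $\kappa/\pi$. Shaping the index profile can thus gain a factor of two over a homogeneous medium, and no more.

\subsection{Bound on the number of photons}

We now show that, for every profile, every region $V$, and both polarizations,
\begin{equation}
0\leq T(\omega)\leq\tau_V(\omega)\equiv\frac{n_1^2}{n_2c}\int\Gamma_K\big(w(z)\big)\,dz
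\label{T_bound}
\end{equation}
as a matrix inequality.

For complex numbers $\alpha_m$, we put
\begin{equation}
f_z=\sum_m\frac{\alpha_me^{i\beta_mz}}{\sqrt{\beta_m}}\psi_m,\qquad
\theta_z=\frac{n^2}{n_1^2}\bm 1_{V_z},
\end{equation}
where $\bm 1_{V_z}$ is the indicator function of $V_z$. We have $0\leq\theta_z\leq1$. Since $n^2p\leq n_1^2$ for both polarizations, we also have $\int\theta_z\,d\xi\leq w(z)$. Equations (\ref{T}) and (\ref{main}) then give
\begin{align}
\sum_{m,l}\alpha_m^\ast T_{ml}\alpha_l
&=\frac{\omega n_1^2}{c^2}\int dz\int\theta_z|f_z|^2d\xi\nonumber\\
&\leq\frac{\omega n_1^2}{c^2}\sum_m\frac{|\alpha_m|^2}{\beta_m}\int\Gamma_K\big(w(z)\big)dz .
\end{align}
The first line is nonnegative, and $\beta_m>n_2\omega/c$. This proves Eq.~(\ref{T_bound}).

From Eq.~(\ref{stationary}), any stationary beam satisfies
\begin{equation}
\langle\hat N_V\rangle\leq\int\tau_V(\omega)\,\mathrm{Tr}\,S(\omega)\,d\omega .
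\label{N_stationary}
\end{equation}
Suppose that the beam is monochromatic with photon flux $\Phi$, and that $V$ lies within a length $L$ of the waveguide. The concavity of $\Gamma_K$ then gives
\begin{equation}
\langle\hat N_V\rangle\leq\Phi\,\frac{n_1^2L}{n_2c}\,\Gamma_K\!\left(\frac{|V|}{L}\right).
\label{N_volume}
\end{equation}
This limit is independent of the shape of $V$.

Next, we consider a pulse whose spectrum lies in a band $\mathcal B$. Let one photon have the normalized amplitudes $\alpha_m(\omega)$, and write $|\alpha|^2=\sum_m|\alpha_m|^2$. We apply the triangle inequality in $L^2(V)$ to the frequency integral in Eq.~(\ref{amplitude}), followed by Eq.~(\ref{T_bound}) and the Cauchy--Schwarz inequality:
\begin{equation}
\langle\hat N_V(t)\rangle\leq\frac{1}{2\pi}\left(\int_{\mathcal B}\sqrt{\tau_V}\,|\alpha|\,d\omega\right)^2
\leq\int_{\mathcal B}\tau_V\frac{d\omega}{2\pi}.
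\end{equation}
Thus, at any time, the probability of finding the photon in $V$ is at most
\begin{equation}
\eta_V=\min\left\{1,\int_{\mathcal B}\tau_V(\omega)\frac{d\omega}{2\pi}\right\}.
\label{eta}
\end{equation}

\subsection{Counting statistics}

The same number $\eta_V$ controls every many-photon state. Consider any state of the forward guided modes in the band $\mathcal B$, and let $P_\nu$ be the probability that it contains $\nu$ photons. For every $k$ and $t$,
\begin{equation}
\Pr(N_V\geq k)\leq\sum_\nu P_\nu\sum_{j=k}^{\nu}\binom{\nu}{j}\eta_V^j(1-\eta_V)^{\nu-j}.
\label{counting}
\end{equation}

To see this, note that $\hat N_V$ commutes with $\hat N$, so that each $\nu$ can be treated separately. In the $\nu$-photon sector, $y^{\hat N_V}$ acts as $[1+(y-1)\bm 1_V]^{\otimes\nu}$. Let $A$ be the compression of $\bm 1_V$ to the forward guided one-photon states in $\mathcal B$. Equation (\ref{eta}) means that $0\leq A\leq\eta_V$. The generating function of the counts is
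\begin{equation}
\langle y^{\hat N_V}\rangle=\Big\langle\prod_{i=1}^{\nu}[1+(y-1)A_i]\Big\rangle ,
\end{equation}
where $A_i$ acts on the $i$th photon. The $A_i$ commute, so they have a joint spectral distribution supported in $[0,\eta_V]^\nu$. The count is therefore a mixture of sums of $\nu$ independent Bernoulli variables, each with success probability at most $\eta_V$. The probability that such a sum reaches $k$ increases with each success probability, which proves Eq.~(\ref{counting}).

In particular, $\langle\hat N_V\rangle\leq\eta_V\langle\hat N\rangle$. The probability that all of $\nu$ photons lie in $V$ is at most $\eta_V^\nu$, however they are entangled in mode, polarization, and frequency.

\subsection{Energy flow}

In \cite{Kitagawa15}, the energy flow in a layer is related to the number of photons in it. For several modes the two quantities differ. The time integral of the normally ordered Poynting vector through a part $\Omega$ of the cross-section has the mean (see Appendix \ref{formulas})
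\begin{subequations}
\label{flow}
\begin{align}
G_\Omega&=\int d\omega\,\hbar\omega\sum_{m,l}F_{ml}\langle\hat a_m^\dagger\hat a_l\rangle,\\
F_{ml}&=\frac{\beta_m+\beta_l}{2\sqrt{\beta_m\beta_l}}\,e^{i(\beta_l-\beta_m)z}\int_\Omega p\,\psi_m\psi_l\,dx .
\end{align}
\end{subequations}
For a sufficiently thin layer around a point where two modes are nonzero, the corresponding $2\times2$ minor of $F$ is negative. Energy can then flow backward through the layer, an effect known for superposed plane waves \cite{Berry10}.

Both directions of flow are nevertheless limited. With $w_p=\int_\Omega p\,dx$, we have
\begin{subequations}
\label{flow_bound}
\begin{gather}
-\delta\,\Gamma_K(w_p)\leq F\leq(1+\delta)\,\Gamma_K(w_p),\\
\delta=\frac{(\sqrt{n_1}-\sqrt{n_2})^2}{4\sqrt{n_1n_2}} .
\end{gather}
\end{subequations}
To prove this, we write $\beta_m=\sqrt{n_1n_2}\,k_0\exp(2\vartheta_m)$. Equation (\ref{range}) gives $\sinh^2\vartheta_m\leq\delta$, and the first factor of $F_{ml}$ equals $\cosh(\vartheta_m-\vartheta_l)$. Hence
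\begin{equation}
\sum_{m,l}\alpha_m^\ast F_{ml}\alpha_l=\int_\Omega\left(|f_c|^2-|f_s|^2\right)p\,dx ,
\end{equation}
where $f_c=\sum_m\alpha_me^{i\beta_mz}\psi_m\cosh\vartheta_m$ and $f_s$ is the same sum with $\sinh\vartheta_m$. For a unit vector $\alpha$, their squared norms are at most $1+\delta$ and $\delta$. Applying Eq.~(\ref{main}) to each gives Eq.~(\ref{flow_bound}).

For a relative index difference $\Delta_r=(n_1^2-n_2^2)/(2n_1^2)$ of $0.01$, we have $\delta<10^{-5}$. For TM modes, $w_p$ exceeds the geometric thickness of a low-index layer, which accounts for the concentration of power in slot waveguides \cite{Almeida04}.

\subsection{Spontaneous emission}

We place a two-level atom with transition frequency $\omega$ at a point $x_0$ where $n$ is continuous. In this subsection the problem is fully three-dimensional, and the photon may leave in any direction in the plane of the slab. We use the golden rule without local-field corrections, as in \cite{Creatore08}.

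Let $W_0$ be the emission rate in vacuum, and $\bm e_\parallel$ the in-plane part of the unit dipole vector. Let $W_{\rm TE}$ be the rate into all guided TE modes. Let $W_\perp$ be the total guided rate of a dipole normal to the slab, which couples only to TM modes. These rates are (see Appendix \ref{formulas})
\begin{subequations}
\label{rates}
\begin{align}
\frac{W_{\rm TE}}{W_0}&=\frac{3\pi}{4k_0}|\bm e_\parallel|^2\sum_{m\in\rm TE}\psi_m(x_0)^2,\\
\frac{W_\perp}{W_0}&=\frac{3\pi n_1^2}{2k_0^3\,n(x_0)^4}\sum_{m\in\rm TM}\beta_m^2\psi_m(x_0)^2 .
\end{align}
\end{subequations}
The first sum is $\rho(K)$. In the second we use $\beta_m^2=n_2^2k_0^2+K^2-\kappa_m^2$ and Eq.~(\ref{pointwise}):
\begin{align}
\sum_m\beta_m^2\psi_m(x_0)^2&=n_2^2k_0^2\rho(K)+\int_0^K2\kappa\rho(\kappa)\,d\kappa\nonumber\\
&\leq\frac{2Kk_0^2}{3\pi}(2n_1^2+n_2^2).
\end{align}
For every profile and every position of the atom, we therefore obtain
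\begin{subequations}
\begin{align}
\frac{W_{\rm TE}}{W_0}&\leq\frac32\,\mathrm{NA}\,|\bm e_\parallel|^2,\label{TE_bound}\\
\frac{W_\perp}{W_0}&\leq\mathrm{NA}\,\frac{n_1^2(2n_1^2+n_2^2)}{n(x_0)^4}.
\end{align}
\end{subequations}
These limits hold for any number of layers and guided modes.

\section{Confinement of the optical field in particular waveguides}
\label{examples}

\subsection{Step-index and graded-index slab waveguides}

Consider a symmetric SI slab with core width $d$. An even TE mode is proportional to $\cos\kappa x$ in the core and to $\exp(-\gamma|x|)$ in the cladding, where $\gamma=\kappa\tan(\kappa d/2)$ and $\kappa^2+\gamma^2=K^2$. For a coherent state of this mode and a thin layer at $x_j$, Eq.~(\ref{stationary}) gives a mean number proportional to $\cos^2\kappa x_j$ or $\exp(-2\gamma|x_j|)$. This is the distribution found in \cite{Kitagawa15}, apart from the weight $n^2$ that comes from the normalization (\ref{normal}).

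The normalized mode satisfies
\begin{equation}
\psi(0)^2=\left(\frac d2+\frac1\gamma\right)^{-1}.
\label{SI_peak}
\end{equation}
For the fundamental mode with $\kappa=\gamma$, this equals $K/[\sqrt2(1+\pi/4)]$. An ordinary SI slab thus reaches 62\% of the limit $2K/\pi$, at any index contrast.

In a GI slab, a beam that follows a sinusoidal trajectory is a superposition of many modes, so a single-mode bound does not apply to it. Equation (\ref{T_bound}) does apply, even when $V$ bends to follow the trajectory or narrows at the foci of the beam.

\subsection{Slab waveguide with low-index trenches}
\label{trench}

The limit is approached by a doubly clad profile of the type studied in \cite{Kawakami74}:
\begin{equation}
n(x)=\begin{cases}n_1&(|x|<d/2),\\ n_3&(d/2<|x|<d/2+b),\\ n_2&(|x|>d/2+b),\end{cases}
\label{profile}
\end{equation}
with $n_3<n_2$. We characterize the trench by
\begin{equation}
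\zeta=\sqrt{\frac{n_1^2-n_2^2}{n_2^2-n_3^2}} .
\end{equation}
Let $V$ have the centered sections $|x|<w(z)/2$, with arbitrary $w(z)$. We take the fundamental TE mode, $m=0$, in the limit of a wide trench and of operation close to cutoff. In this limit (see Appendix \ref{sharp}),
\begin{subequations}
\label{attained}
\begin{align}
\psi_0(0)^2&\geq\left(1-\frac{2\zeta^3}{3\pi}\right)\frac{2K}{\pi},\label{attained_a}\\
T_{00}&\geq\left(1-\frac{2\zeta^3}{\pi}\right)\tau_V .\label{attained_b}
\end{align}
\end{subequations}

As $n_1\rightarrow n_2$ with $n_3$ fixed, $\zeta$ tends to zero. Consequently, $\Gamma_K$ cannot be replaced by a smaller function of $Kw$ in Eqs.~(\ref{T_bound}), (\ref{N_stationary}), and (\ref{N_volume}). The constants $2/\pi$ in Eq.~(\ref{pointwise}) and $3/2$ in Eq.~(\ref{TE_bound}) are also optimal.

The bounds for pulses are approached as well. For bounded $V$, a photon in this mode with a flat spectrum of width $\Delta\omega\rightarrow0$ has $\langle\hat N_V(0)\rangle=[1+o(1)]\,T_{00}\Delta\omega/(2\pi)$. A number state of this wave packet has exactly binomial counts, as on the right-hand side of Eq.~(\ref{counting}).

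The convergence in $\zeta$ is fast. With the values $n_1=1.45$ and $\Delta_r=0.01$ used in \cite{Kitagawa15}, and with air trenches, we have $\zeta<0.2$. This one family of profiles then attains more than 99.4\% of the limit (\ref{T_bound}) for every $w(z)$, and more than 99.8\% of the limit (\ref{TE_bound}).

\subsection{Optical fiber}

In the weak-guidance approximation, each polarization component in a fiber obeys $-\nabla_\perp^2\psi_m+U\psi_m=\kappa_m^2\psi_m$ \cite{Snyder}. The index $n(x,y)\leq n_1$ is arbitrary in a bounded region and equals $n_2$ outside it. This is Eq.~(\ref{L}) with $D=2$ and $q=1$, for which $g\propto J_0(Kr)$.

Let $j_0\simeq2.405$ be the first zero of $J_0$. For a region of area $w$, we put $u=K\sqrt{w/\pi}$ and find
\begin{equation}
\Gamma_K(w)=\frac{u^2\left[J_0(u)^2+J_1(u)^2\right]}{j_0^2J_1(j_0)^2}\qquad(u\leq j_0),
\label{Gamma_fiber}
\end{equation}
with $\Gamma_K=1$ for $u\geq j_0$. Within this scalar model, the derivations of Eqs.~(\ref{T_bound})--(\ref{counting}) hold with $p=1$ and with $w(z)$ the area of the section. In particular, the peak of a normalized transverse intensity is at most $K^2/[\pi j_0^2J_1(j_0)^2]\simeq0.204K^2$, for any cross-section and any number of modes. A circular core surrounded by a trench approaches Eq.~(\ref{Gamma_fiber}) as $\zeta\rightarrow0$ (see Appendix \ref{sharp}).

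\section{Summary}
\label{summary}

We proved that no superposition of guided modes is more concentrated than the ground state of a hard-walled interval or disk with transverse wave number $K=k_0\mathrm{NA}$. This gave a limit on the number of photons in an arbitrary volume of a slab waveguide, for every profile, both polarizations, and every state of the forward guided field. It also gave limits on the counting distribution, the energy flow, and the spontaneous emission into guided modes. A core surrounded by low-index trenches shows that the confinement factor and the TE emission constant are optimal.

The slab bounds hold at any index contrast, but their sharpness is established in the limit $\zeta\rightarrow0$. For a prescribed lowest index $n_3$, Eq.~(\ref{attained}) brackets the optimum without determining it. The fiber result is restricted to the scalar model; vector fields can be singular at dielectric corners \cite{Miller26}, so the pointwise bound does not extend to them in general. Absorption and material dispersion were not considered.

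\appendix

\section{Derivation of Eq.~(\ref{main})}
\label{proof}

We use truncation and symmetrization, as in the work of Talenti \cite{Talenti76} and Chiti \cite{Chiti82}. The additional idea is to study a superposition that violates the inequality by the largest amount. Such a function satisfies Eq.~(\ref{local}) below on one of its superlevel sets, and this takes the place of the eigenvalue equation.

The one nonelementary tool is the P\'olya--Szeg\H{o} inequality \cite{LiebLoss}. If $v\geq0$ belongs to the Sobolev space $H^1(\mathbb R^D)$, so does its symmetric decreasing rearrangement $v^\#$, and
\begin{equation}
\int|\nabla v^\#|^2\leq\int|\nabla v|^2 .
\label{PS}
\end{equation}
Here $v^\#$ is the radial nonincreasing function whose superlevel sets have the same measures as those of $v$.

We write $B_r$ for the centered ball of radius $r$ and $\Sigma(r)$ for its surface area, with $\Sigma=2$ for $D=1$. Let $R$ be the radius of the ball that defines $g$. Then $-\nabla^2g=K^2g$ in $B_R$, and $g'(r)<0$ for $0<r\leq R$.

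\subsection{Reduction to truncated intensities}

The real and imaginary parts of $f$ belong to $\mathcal G$ and can be treated separately. We therefore take $\mathcal G$ to be real and $\|f\|=1$. For $s\geq0$, we define
\begin{equation}
\Lambda_f(s)=\int(f^2-s^2)_+=\int_s^\infty2\sigma\mu_f(\sigma)\,d\sigma ,
\label{Lambda}
\end{equation}
where $(y)_+=\max\{y,0\}$ and $\mu_f(\sigma)$ is the measure of $\{|f|>\sigma\}$. As usual in the theory of majorization, it suffices to prove
\begin{equation}
\Lambda_f(s)\leq\Lambda_g(s)\qquad\text{for all }s\geq0 .
\label{majorization}
\end{equation}
Indeed, $\theta f^2\leq(f^2-s^2)_++s^2\theta$, so that Eq.~(\ref{majorization}) implies $\int\theta f^2\leq\Lambda_g(s)+s^2w$. If $s$ is the value of $g$ on the boundary of the centered ball of volume $w$, the right-hand side is $\Gamma_K(w)$.

Suppose that Eq.~(\ref{majorization}) fails, and put $Q(f,s)=\Lambda_f(s)-\Lambda_g(s)$. The unit sphere of $\mathcal G$ is compact. Any two of its elements satisfy
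\begin{equation}
|\Lambda_{f_1}(s)-\Lambda_{f_2}(s)|\leq\int|f_1^2-f_2^2|\leq2\|f_1-f_2\| .
\end{equation}
Each $\Lambda_f$ is continuous and vanishes as $s\rightarrow\infty$. Thus $Q$ is continuous and tends to zero uniformly as $s\rightarrow\infty$. Moreover, $Q(f,0)=0$. It follows that $Q$ attains a positive maximum at a pair $(f,s)$ with $s>0$. We fix this pair and put
\begin{equation}
\Omega=\{|f|>s\} .
\end{equation}
The measure $|\Omega|$ is finite, and it is positive because $\Lambda_f(s)>0$.

\subsection{Maximality with respect to the function}

For every normalized $f_1\in\mathcal G$,
\begin{equation}
\int_\Omega(f_1^2-s^2)\leq\Lambda_{f_1}(s)\leq\Lambda_f(s)=\int_\Omega(f^2-s^2).
\end{equation}
Hence $f$ maximizes the quadratic form $\int_\Omega f_1^2$ on the unit sphere of $\mathcal G$, and is an eigenvector of this form:
\begin{equation}
\int_\Omega f\varphi=\left(\int_\Omega f^2\right)\int f\varphi\qquad(\varphi\in\mathcal G).
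\end{equation}
The space $\mathcal G$ is invariant under $\mathcal L$, so we may take $\varphi=\mathcal Lf$. Since $\int f\mathcal Lf\leq K^2$, we obtain
\begin{equation}
\int_\Omega f\mathcal Lf\leq K^2\int_\Omega f^2 .
\label{local}
\end{equation}

\subsection{Maximality with respect to the level}

For $0<h<s$, the inequalities $Q(f,s)\geq Q(f,s\pm h)$ and Eq.~(\ref{Lambda}) give
\begin{subequations}
\begin{align}
\int_s^{s+h}\sigma\,[\mu_f(\sigma)-\mu_g(\sigma)]\,d\sigma&\geq0,\label{right}\\
\int_{s-h}^{s}\sigma\,[\mu_f(\sigma)-\mu_g(\sigma)]\,d\sigma&\leq0 .\label{left}
\end{align}
\end{subequations}
The function $\mu_f$ is nonincreasing and $\mu_g$ is continuous. Dividing by $h$ and letting $h\rightarrow0$, we find $\mu_f(s)\geq\mu_g(s)$ from Eq.~(\ref{right}), and the opposite inequality from Eq.~(\ref{left}). Since $|\Omega|>0$ and $s>0$, there is a radius $r$ such that
\begin{equation}
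g(r)=s,\qquad|\Omega|=|B_r|,\qquad0<r<R .
\label{same_volume}
\end{equation}

For small $h$, we define $r_h<r$ by $g(r_h)=s+h$. By Eq.~(\ref{right}), $\mu_f-\mu_g$ cannot be negative throughout an interval $(s,s+h)$. There is therefore a sequence $h\rightarrow0$ along which
\begin{equation}
\mu_f(s+h)\geq\mu_g(s+h)=|B_{r_h}| .
\label{sequence}
\end{equation}
From now on, $h$ belongs to this sequence.

\subsection{Estimate of the boundary term}

We introduce
\begin{subequations}
\begin{align}
\chi_h&=\min\{(|f|-s)_+/h,\,1\},\\
\varphi_h&=(\operatorname{sgn}f)\left[(|f|-s)_++s\chi_h\right].
\end{align}
\end{subequations}
Both are Lipschitz functions of $f$ that vanish at $f=0$, so they belong to $H^1$. We have $\varphi_hf\geq0$ and, almost everywhere,
\begin{equation}
\nabla\varphi_h=\left(\bm 1_\Omega+\frac sh\bm 1_{\{s<|f|<s+h\}}\right)\nabla f .
\end{equation}
Using $q\geq1$ and $U\geq0$, we find
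\begin{align}
\int\varphi_h\mathcal Lf&=\int\left(q\nabla\varphi_h\cdot\nabla f+U\varphi_hf\right)\nonumber\\
&\geq\int_\Omega|\nabla f|^2+sh\int|\nabla\chi_h|^2 .
\label{test}
\end{align}

By Eqs.~(\ref{same_volume}) and (\ref{sequence}), $\chi_h^\#$ equals one in $B_{r_h}$ and vanishes outside $B_r$. Its radial derivative thus integrates to $-1$ over $(r_h,r)$. Equation (\ref{PS}) and the Cauchy--Schwarz inequality give
\begin{equation}
h\int|\nabla\chi_h|^2\geq h\int|\nabla\chi_h^\#|^2\geq\Sigma(r_h)\frac{h}{r-r_h}.
\end{equation}
As $h\rightarrow0$, the right-hand side tends to $\Sigma(r)|g'(r)|$, which equals $K^2\int_{B_r}g$ by the divergence theorem.

Furthermore, $|\varphi_h|\leq|f|$ and $\varphi_h\rightarrow f\bm 1_\Omega$ pointwise, so the convergence also holds in $L^2$. We take the limit in Eq.~(\ref{test}) and use Eq.~(\ref{local}) to obtain
\begin{equation}
\int_\Omega|\nabla f|^2+sK^2\int_{B_r}g\leq K^2\int_\Omega f^2 .
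\label{energy}
\end{equation}

\subsection{Comparison with the ground state}

Let $v=[(|f|-s)_+]^\#$. This function belongs to $H_0^1(B_r)$, and Eqs.~(\ref{PS}) and (\ref{same_volume}) give
\begin{equation}
\int_{B_r}|\nabla v|^2\leq\int_\Omega|\nabla f|^2,\quad
\int_{B_r}(v+s)^2=\int_\Omega f^2 .
\label{v}
\end{equation}
We write $v+s=g+e$ in $B_r$. Both $e$ and $g-s$ belong to $H_0^1(B_r)$, so integration by parts yields
\begin{subequations}
\label{parts}
\begin{align}
\int_{B_r}\nabla g\cdot\nabla e&=K^2\int_{B_r}ge,\\
\int_{B_r}|\nabla g|^2&=K^2\int_{B_r}g(g-s).
\end{align}
\end{subequations}
From Eqs.~(\ref{energy})--(\ref{parts}),
\begin{align}
0&\geq\int_{B_r}\left[|\nabla v|^2+sK^2g-K^2(v+s)^2\right]\nonumber\\
&=\int_{B_r}\left(|\nabla e|^2-K^2e^2\right)\nonumber\\
&\geq K^2\left(\frac{R^2}{r^2}-1\right)\int_{B_r}e^2 .
\end{align}
The last step uses the lowest Dirichlet eigenvalue of $B_r$, which is $K^2R^2/r^2$. Since $r<R$, we must have $e=0$. Equations (\ref{same_volume}) and (\ref{v}) then give
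\begin{equation}
\Lambda_f(s)=\int_{B_r}(g^2-s^2)=\Lambda_g(s),
\end{equation}
which contradicts $Q(f,s)>0$. This proves Eq.~(\ref{majorization}), and with it Eq.~(\ref{main}).

\section{Derivation of Eqs.~(\ref{flow}) and (\ref{rates})}
\label{formulas}

The positive-frequency parts of $n\hat E_y$ (TE) and $\hat H_y$ (TM) follow from Eq.~(\ref{amplitude}) by inserting $\sqrt{\hbar\omega/(2\varepsilon_0)}$ and $\sqrt{\hbar\omega/(2\mu_0)}$, respectively. Up to a constant phase, the coefficients of $\hat a_m(\omega)\exp[i(\beta_mz-\omega t)]$ are
\begin{subequations}
\begin{align}
E_y&=\omega\sqrt{\frac{\hbar\mu_0}{4\pi\beta_m}}\,\psi_m,&
H_x&=-\frac{\beta_mE_y}{\omega\mu_0},\\
H_y&=n_1\omega\sqrt{\frac{\hbar\varepsilon_0}{4\pi\beta_m}}\,\psi_m,&
E_x&=\frac{\beta_mH_y}{\omega\varepsilon_0n^2},
\end{align}
\end{subequations}
for TE and TM modes, respectively. We substitute these into the normally ordered form of $E_xH_y-E_yH_x$. The time integral removes the terms with two annihilation or two creation operators, and gives $2\pi\delta(\omega-\omega')$ in the others. Integration over $\Omega$ yields Eq.~(\ref{flow}).

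For a unit dipole vector $\bm e$, the golden rule reads \cite{Glauber91,Creatore08}
\begin{equation}
\frac{W}{W_0}=\frac{3\pi^2c^3}{\omega^2}\sum_\mu|\bm e\cdot\bm u_\mu(\bm r_0)|^2\delta(\omega-\omega_\mu),
\label{golden}
\end{equation}
where the electric modes $\bm u_\mu$ are orthonormal with weight $n^2$. For guided modes, the sum runs over $m$ and the in-plane wave vector $\bm\beta=\beta\bm e_\beta$, whose polar angle we call $\varphi$. By Eq.~(\ref{group}), the integral over $\bm\beta$ with the delta function reduces to $(\omega I_m/c^2)\int d\varphi$.

A TE mode is
\begin{equation}
\bm u=(\bm e_x\times\bm e_\beta)\frac{\psi_m(x)}{2\pi\sqrt{I_m}}\exp(i\bm\beta\cdot\bm r),
\end{equation}
and $\int|\bm e\cdot(\bm e_x\times\bm e_\beta)|^2d\varphi=\pi|\bm e_\parallel|^2$. For a TM mode, the normalized magnetic field $\bm h$ has the same form with $n_1\psi_m$ in place of $\psi_m$. The electric mode is $\bm u=i\nabla\times\bm h/(k_0n^2)$, so that
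\begin{equation}
|u_x|=\frac{n_1\beta_m|\psi_m|}{2\pi k_0n^2\sqrt{I_m}} .
\end{equation}
Substitution into Eq.~(\ref{golden}) gives Eq.~(\ref{rates}).

\section{Derivation of Eq.~(\ref{attained})}
\label{sharp}

For the profile (\ref{profile}), we choose $0<\kappa<K$ and put
\begin{equation}
\gamma_i=\sqrt{k_0^2(n_1^2-n_i^2)-\kappa^2}\qquad(i=2,3).
\end{equation}
Let $X=d/2+b-|x|$. An even TE mode is proportional to $\cos\kappa x$ in the core, to $\cosh\gamma_3X+(\gamma_2/\gamma_3)\sinh\gamma_3X$ in the trench, and to $\exp(\gamma_2X)$ in the cladding. Continuity of $\psi_0$ and $\psi_0'$ requires
\begin{equation}
\kappa\tan\frac{\kappa d}{2}=\gamma_3\frac{\gamma_2+\gamma_3\tanh\gamma_3b}{\gamma_3+\gamma_2\tanh\gamma_3b}.
\label{matching}
\end{equation}
For each $\kappa$ and $b$, we choose the core width $0<d<\pi/\kappa$ that solves this equation. The waveguide then has a guided fundamental mode with $\kappa_0=\kappa$.

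We first let $b\rightarrow\infty$. The right-hand side of Eq.~(\ref{matching}) tends to $\gamma_3$. The field falls by a factor of at least $\cosh\gamma_3b$ across the trench, so the weight in the cladding vanishes. The normalized mode thus tends to that of an SI slab with decay constant $\gamma_3$.

We then let $\kappa\rightarrow K$. In this limit,
\begin{equation}
\beta_0=n_2k_0,\quad\gamma_3=K/\zeta,\quad Kd=\pi-2\arctan\zeta .
\end{equation}
By Eq.~(\ref{SI_peak}), $\psi_0^2=Cg^2$ in the core, where
\begin{equation}
C=\left[1+\frac2\pi(\zeta-\arctan\zeta)\right]^{-1}\geq1-\frac{2\zeta^3}{3\pi}.
\label{C}
\end{equation}
Here we used $\zeta-\arctan\zeta\leq\zeta^3/3$. This is Eq.~(\ref{attained_a}).

Keeping only the contribution of the core to Eq.~(\ref{T}), we find
\begin{align}
T_{00}&\geq C\frac{n_1^2}{n_2c}\int\Gamma_K\big(\min\{w(z),d\}\big)dz\nonumber\\
&\geq C\,\Gamma_K(d)\,\tau_V ,
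\label{T00}
\end{align}
because $\Gamma_K\leq1$. With $Y=2\arctan\zeta\leq2\zeta$, Eq.~(\ref{Gamma}) gives
\begin{equation}
\Gamma_K(d)=1-\frac{Y-\sin Y}{\pi}\geq1-\frac{4\zeta^3}{3\pi}.
\label{Gamma_d}
\end{equation}
Both $C$ and $\Gamma_K(d)$ lie in $[0,1]$, so their product is at least $C+\Gamma_K(d)-1$. Equations (\ref{C})--(\ref{Gamma_d}) therefore give Eq.~(\ref{attained_b}).

For a circular fiber of core diameter $d$, the same two limits give a mode proportional to $J_0(Kr)$ in the core, with $Kd/2<j_0$. Outside the core it is a modified Bessel function whose logarithmic decay rate is at least $\gamma_3=K/\zeta$. The matching condition then implies $J_1(Kd/2)/J_0(Kd/2)\geq1/\zeta$. As $\zeta\rightarrow0$, we have $Kd/2\rightarrow j_0$ and the weight outside the core vanishes. In the scaled coordinate $Kr$, the normalized mode tends to $g$ in $L^2$, so Eq.~(\ref{Gamma_fiber}) is approached for every area.

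\end{document}
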